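\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,esint,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\title[On the vanishing of toral eigenfunctions]{On the vanishing of toral eigenfunctions: a short proof of the lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How much $L^2$-mass must an eigenfunction of the Laplacian on $\T^d$ leave in a ball of radius $r$?
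We give a short proof of the lower bounds of Germain, Moyano and Zhu.
Each frequency is separated from its neighbors by one explicit polynomial, which in high dimensions comes from Minkowski's convex body theorem.
No cluster decomposition, Nazarov--Tur\'an inequality or Beurling--Malliavin theorem is needed.
In the high frequency bound $\exp\{-r^{-h(d)-\epsilon}\}$, the exponent $h(d)$, previously of factorial growth, becomes $2d-2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Eigenfunctions on tori}

Let $d\ge2$ and $\T^d=\R^d/(2\pi\Z)^d$. The solutions of $-\Delta u=\lambda^2u$ on $\T^d$ form the space $\cE_d(\lambda)$ of trigonometric polynomials
\[
u(x)=\sum_{k\in\cS_d(\lambda)}\widehat u_k e^{ik\cdot x},
\qquad \cS_d(\lambda)=\{k\in\Z^d:|k|=\lambda\}.
\]
We only consider those $\lambda>0$ for which $\cN_d(\lambda)=\#\cS_d(\lambda)$ is nonzero. Permuting coordinates and changing signs then shows that $\cN_d(\lambda)\ge2d$. It is classical that $\cN_d(\lambda)\sim\lambda^{d-2}$ if $d\ge5$, see \cite{Grosswald}.

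\subsection{Observability of eigenfunctions}

Write $\fint$ for an average and $B_r$ for the open ball of radius $r$ centered at the origin. Following Germain, Moyano and Zhu \cite{GMZ}, we study
\[
m_d(\lambda,r)=\inf_{0\ne u\in\cE_d(\lambda)}
\frac{\displaystyle\fint_{B_r}|u(x)|^2\dd x}{\displaystyle\fint_{\T^d}|u(x)|^2\dd x}.
\]
This quantity is at most $1$, and $r^dm_d(\lambda,r)$ is nondecreasing in $r$. Only small radii are of interest, and we assume throughout that $0<r\le\frac13$, so that $\ln\ln(1/r)>0$.

\subsection{Known results}

The following lower bounds are available.
\begin{itemize}
\item For fixed $r$:
 \begin{itemize}
 \item Zygmund \cite{Zygmund} for $d=2$, and Connes \cite{Connes} for all $d$, showed that $m_d(\lambda,r)$ is bounded below independently of $\lambda$.
 \item Rougher control sets and measures are treated by Burq, Germain, Sorella and Zhu \cite{BGSZ} and by Burq and Zhu \cite{BurqZhu}.
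 \end{itemize}
\item With explicit dependence on $r$:
 \begin{itemize}
 \item Tao \cite{Tao} obtained such bounds for $d=2$.
 \item Germain, Moyano and Zhu \cite[Thm.~2.4]{GMZ} obtained them in all dimensions.
 \item Le Balc'h and Yu \cite{LeBalchYu} treated the Schr\"odinger equation in arbitrarily short times, with a constant that is a $d$-fold exponential.
 \end{itemize}
\end{itemize}

\textit{The proof in \cite{GMZ}} splits $\cS_d(\lambda)$ into the clusters of Jarn\'ik \cite{Jarnik} and Connes \cite{Connes}, and proceeds by induction on the dimension within the class of ellipsoids. Small clusters are handled by multidimensional versions of the Nazarov--Tur\'an inequality \cite{Nazarov}. Interactions between clusters are controlled by a cutoff obtained from the Beurling--Malliavin theorem. Cluster decompositions also underlie \cite{BGSZ,BurqZhu,LeBalchYu}.

\textit{Biorthogonal functions} are the classical tool that we use instead. Deducing an $L^2$ inequality from test functions that each detect one frequency goes back at least to Kahane \cite{Kahane}, and removing unwanted frequencies by convolution operators is familiar from Haraux \cite{Haraux}. Our Lemma~\ref{lem:criterion} is a quantitative and approximate form of this method. Interpolating polynomials appear in \cite[\S4]{GMZ}, where they bound the order of vanishing.

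\textit{Slicing spherical caps} by lattice hyperplanes, found by Diophantine approximation, is a counting technique of Bourgain and Rudnick \cite{BourgainRudnick}; see also Zhang and Zhu \cite{ZhangZhu}. The way it is iterated in Lemma~\ref{lem:slicing}, and the quadratic polynomials that result, appear to be new.

\subsection{Notations}

The letters $C,C',c$ stand for positive constants which may change from line to line. They may depend on $d$, as may the constants implicit in $\lesssim$, $\gtrsim$ and $\sim$. Any other dependence is shown by a subscript. We write $r\ll_\epsilon1$ when $r$ is small enough in terms of $d$ and $\epsilon$. Fourier coefficients are normalized by $\widehat f_k=\fint_{\T^d}f(x)e^{-ik\cdot x}\dd x$, so that $\fint_{\T^d}|f|^2=\|\widehat f\|_{\ell^2}^2$.

\section{Results and perspectives}

\subsection{Main results and organization of the article}

The four theorems below imply the four theorems of \cite{GMZ} that carry the same numbers. Our main subject is the last one, Theorem~\ref{thm:lower}, which is the only one with a long proof in \cite{GMZ}. The first three take about a page and are included for completeness.

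Let $\Gamma_d(\lambda)$ be the largest $N$ for which some nonzero $u\in\cE_d(\lambda)$ has all its derivatives of order $\le N$ equal to zero at the origin. It is estimated in \S\ref{sec:pointwise}.

\begin{thm}[Order of vanishing]\label{thm:order}
If $d\ge5$, then
\[
\lambda^{\frac{d-2}{d-1}}\lesssim\Gamma_d(\lambda)\le2\sqrt{d-1}\,\lambda .
\]
The upper bound holds for all $d\ge2$.
\end{thm}

The upper bound in \cite{GMZ} is $2(d-2)\lambda+\exp\{C\ln\lambda/\ln\ln\lambda\}$. The lower bound, and the next two theorems, are obtained in \S\ref{sec:pointwise} and \S\ref{sec:upper} by condensing the arguments of \cite{GMZ}. We claim no novelty for them.

\begin{thm}[Upper bounds in higher dimensions]\label{thm:upper}
If $d\ge5$ and $r\lambda^{\frac1{d-1}}\ll1$, then
\[
m_d(\lambda,r)\le\bigl(Cr\lambda^{\frac1{d-1}}\bigr)^{c\lambda^{\frac{d-2}{d-1}}}.
\]
\end{thm}

\begin{thm}[Upper bounds at high frequency]\label{thm:liminf}
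We have
\[
\liminf_{\lambda\to\infty}m_d(\lambda,r)\lesssim
\begin{cases}
r^2,&d=2;\\
\exp\bigl\{-\exp\bigl(\frac{c\ln(1/r)}{\ln\ln(1/r)}\bigr)\bigr\},&d=3;\\
\exp\{-cr^{3-d}\},&d\ge4.
\end{cases}
\]
\end{thm}

The main theorem is proved in \S\ref{sec:lower}, which does not depend on \S\ref{sec:pointwise} or \S\ref{sec:upper}.

\begin{thm}[Lower bounds]\label{thm:lower}
Let $\epsilon\in(0,1]$.
\begin{itemize}
\item If $d=2$ and $\lambda\ge r^{-3-\epsilon}$, then
\begin{equation}\label{eq:d2}
m_2(\lambda,r)\gtrsim_\epsilon r^2.
\end{equation}
\item If $d=3$ and $\lambda\ge r^{-4-\epsilon}$, then
\begin{equation}\label{eq:d3}
m_3(\lambda,r)\gtrsim_\epsilon\exp\Bigl\{-\exp\Bigl(\frac{C\ln(1/r)}{\ln\ln(1/r)}\Bigr)\Bigr\}.
\end{equation}
\item If $d\ge4$ and $\lambda\ge r^{-2d-\epsilon}$, then
\begin{equation}\label{eq:d4}
m_d(\lambda,r)\gtrsim_\epsilon\exp\bigl\{-r^{-(2d-2)-\epsilon}\bigr\}.
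\end{equation}
\item For all $d\ge2$ and all $\lambda$,
\begin{equation}\label{eq:uniform}
m_d(\lambda,r)\gtrsim_\epsilon\exp\bigl\{-r^{-2d-\epsilon}\bigr\}.
\end{equation}
\end{itemize}
\end{thm}

For $d=2$ this is the statement of \cite{GMZ}. For $d=3$, their range $r>\lambda^{-\frac1{12}+\epsilon}$ is enlarged to $r>\lambda^{-\frac14+\epsilon}$. For $d\ge4$, they prove the bound $\exp\{-Cr^{-h(d)-\epsilon}\}$ for $r>\lambda^{-\delta(d)}$, where $h(4)=6$ and $h(d)$ grows factorially. By \eqref{eq:d4}, one can take
\[
h(d)=2d-2,\qquad\delta(d)=\frac1{2d+1}.
\]
The extension to ellipsoids, which is part of the more detailed \cite[Thm.~6.9]{GMZ}, is given in Remark~\ref{rem:ellipsoids}.

The proof has two steps. Suppose that each frequency can be separated, by a polynomial of degree $N$, from all the other frequencies within a distance slightly larger than $N/r$. Lemma~\ref{lem:criterion} shows that $m_d(\lambda,r)\ge\exp\{-CN\ln(N/r)\}$ in this case. It remains to write down the polynomials. When $d=2,3$ there are few neighbors, and one linear factor for each of them is enough. In general the polynomial is given by Lemma~\ref{lem:slicing}. Apart from Minkowski's first theorem, the only external input is, for $d=3$, the classical divisor bound for binary quadratic forms.

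\subsection{Application to quantum limits}

Let $m_d(r)$ be the infimum of $\mu(B_r)/|B_r|$ over all weak limits $\mu$ of measures $|u_j|^2\dd x$, where $u_j\in\cE_d(\lambda_j)$ is normalized in $L^2$ and $\lambda_j\to\infty$. Since $\mu(B_r)\ge\limsup_j\int_{B_{r/2}}|u_j|^2$, the lower bounds \eqref{eq:d2}--\eqref{eq:d4} hold for $m_d(r)$. So do the upper bounds of Theorem~\ref{thm:liminf}, because $|u_j|$ does not depend on $j$ in the examples of \S\ref{sec:upper}. This recovers \cite[Cor.~2.5]{GMZ} and gives, for $d\ge4$,
\begin{equation}\label{eq:QL}
\exp\bigl\{-r^{-(2d-2)-\epsilon}\bigr\}\lesssim_\epsilon m_d(r)\lesssim\exp\bigl\{-cr^{3-d}\bigr\}.
\end{equation}

\subsection{Application to control theory}

As in \cite{GMZ}, the functions $e^{-it\lambda^2}$ being orthogonal on $[0,2\pi]$, the bound \eqref{eq:uniform} implies
\[
\|u_0\|_{L^2(\T^d)}^2\lesssim_\epsilon\exp\bigl\{r^{-2d-\epsilon}\bigr\}\int_0^{2\pi}\|e^{it\Delta}u_0\|_{L^2(B_r)}^2\dd t
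\]
for all $u_0\in L^2(\T^d)$. Tao \cite{Tao} has a better constant when $d=2$. Unlike \cite{LeBalchYu}, this estimate says nothing about short times.

\subsection{Open questions}

It is conjectured in \cite{GMZ} that the upper bound in \eqref{eq:QL} and the lower bound in Theorem~\ref{thm:order} are sharp. We prove neither conjecture. The two exponents in \eqref{eq:QL} are now both linear in $d$, but they still differ by a factor of about two for large $d$.

\section{Pointwise vanishing}\label{sec:pointwise}

The derivatives of order $\le N$ of $u\in\cE_d(\lambda)$ vanish at the origin if and only if
\begin{equation}\label{eq:moments}
\sum_k\widehat u_kP(k)=0
\end{equation}
for all polynomials $P$ of degree $\le N$.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
For the lower bound we use the dimension count of \cite[Thm.~4.1]{GMZ}, which refines an idea of T\"aufer \cite{Taufer}. Let $N$ be the largest integer with $2N^{d-1}<\cN_d(\lambda)$. Then $N\ge1$ and $N\sim\cN_d(\lambda)^{\frac1{d-1}}$. On the sphere, the polynomials of degree $<N$ are spanned by the monomials $\xi^\alpha$ with $|\alpha|<N$ and $\alpha_d\le1$, and there are at most $2N^{d-1}$ of these. Hence some $u\ne0$ satisfies \eqref{eq:moments} whenever $\deg P<N$, and $\Gamma_d(\lambda)\ge N-1$. Also $\Gamma_d(\lambda)\ge1$, because $\cN_d(\lambda)>d+1$. Thus $\Gamma_d(\lambda)\gtrsim\cN_d(\lambda)^{\frac1{d-1}}$.

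For the upper bound, let $u\ne0$. Choose $\ell$ in the support of $\widehat u$ so that $(|\ell_1|,\dots,|\ell_d|)$ is lexicographically largest, and put
\[
P(\xi)=(\xi_d+\ell_d)\prod_{j=1}^{d-1}\ \prod_{\substack{t\in\Z\setminus\{\ell_j\}\\|t|\le|\ell_j|}}(\xi_j-t),
\]
omitting the first factor if $\ell_d=0$. Then $P(\ell)\ne0$. Let $k$ be another point of the support, and let $j$ be the first index with $k_j\ne\ell_j$. Then $|k_j|\le|\ell_j|$, and $k_d=-\ell_d\neq0$ if $j=d$. In all cases $P(k)=0$. So \eqref{eq:moments} fails for $P$, and
\[
\deg P-1\le2\sum_{j<d}|\ell_j|\le2\sqrt{d-1}\,\lambda.\qedhere
\]
\end{proof}

\section{Examples and upper bounds}\label{sec:upper}

Take $N$ and $u$ as in the first half of the preceding proof. Taylor's formula and the Cauchy--Schwarz inequality give
\[
|u(x)|\le\frac{(r\lambda)^N}{N!}\,\cN_d(\lambda)^{\frac12}\|\widehat u\|_{\ell^2},\qquad x\in B_r.
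\]
Since $N!\ge(N/e)^N$ and $\cN_d(\lambda)\le2(N+1)^{d-1}\le2^{dN}$, we obtain, for all $d\ge2$,
\begin{equation}\label{eq:taylor}
m_d(\lambda,r)\le\Bigl(\frac{Cr\lambda}N\Bigr)^{2N},\qquad N\sim\cN_d(\lambda)^{\frac1{d-1}}.
\end{equation}
For $d\ge5$ we have $N\sim\lambda^{\frac{d-2}{d-1}}$, and this is Theorem~\ref{thm:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:liminf}]
We may assume $r\ll1$. Consider $u_j(x)=v(x_1,\dots,x_{d-1})e^{ijx_d}$ with $j\to\infty$, where $v$ is a fixed eigenfunction on $\T^{d-1}$. For $d=2$, the choice $v=\sin x_1$ gives the result. For $d\ge3$, these functions show that $\liminf_\lambda m_d(\lambda,r)\lesssim m_{d-1}(\rho,r)$ for every $\rho$. We choose $\rho$ and apply \eqref{eq:taylor} in dimension $d-1$.

If $d\ge4$, let $T=(c/r)^{d-2}$. The $\gtrsim T^{d-1}$ nonzero points of $\Z^{d-1}$ of norm $\le T$ lie on at most $T^2$ spheres, so $\cN_{d-1}(\rho)\gtrsim T^{d-3}$ for some $\rho\le T$. Then $N\gtrsim(c/r)^{d-3}$, and $Cr\rho/N\le1/e$ if $c$ is small. Hence $m_{d-1}(\rho,r)\le e^{-N}$.

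If $d=3$, let $\rho^2$ be the product of the first $s$ primes congruent to $1$ modulo $4$, where $s$ is maximal subject to $\rho\le1/r$. The $j$-th such prime is $\lesssim j^2$ by the prime number theorem for arithmetic progressions, so $s\gtrsim\ln(1/r)/\ln\ln(1/r)$. Jacobi's formula gives $\cN_2(\rho)=2^{s+2}$. Hence $N\ge2^s$ and $m_2(\rho,r)\le\exp\{-2^s\}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

It is enough to prove Theorem~\ref{thm:lower} for $r\ll_\epsilon1$. Indeed, by the monotonicity of $r^dm_d(\lambda,r)$, the bound \eqref{eq:uniform} at one small radius gives $m_d(\lambda,r)\gtrsim_\epsilon1$ for all larger $r$ and all $\lambda$.

Fix $k\in\cS_d(\lambda)$ and put $a=-2k$. An integer vector $n$ satisfies $k+n\in\cS_d(\lambda)$ exactly when $|n|^2=a\cdot n$. The neighbors of $k$ are thus described by
\[
\Lambda_k(R)=\{n\in\Z^d:\ 0<|n|\le R,\ |n|^2=a\cdot n\}.
\]

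\begin{df}
Let $N\ge1$ be an integer. We say that $k$ is \emph{$(N,R)$-isolated} if there is a polynomial $P$ such that
\[
P(0)=1,\qquad P=0\ \text{ on }\Lambda_k(R),\qquad|P(\xi)|\le(1+|\xi|)^N\ \text{ on }\R^d.
\]
\end{df}

For instance, the polynomial $\prod_{n\in\Lambda_k(R)}(1-n\cdot\xi/|n|^2)$ shows that
\begin{equation}\label{eq:few}
\#\Lambda_k(R)\le N\quad\Longrightarrow\quad k\text{ is $(N,R)$-isolated}.
\end{equation}

\begin{lem}\label{lem:criterion}
Let $\eta\in(0,1]$, $r\ll_\eta1$ and $N\ge1$. Suppose that each $k\in\cS_d(\lambda)$ is $(N_k,R_k)$-isolated, where $N_k\le N$ and $R_k\ge(N_k/r)^{1+\eta}$. Let $\kappa$ be the largest number of points of $\cS_d(\lambda)$ in a set of diameter $\le1/r$. Then
\[
m_d(\lambda,r)\ge\kappa^{-1}r^{2N}(C_\eta N)^{-C_\eta N}\ge\exp\{-C'_\eta N\ln(N/r)\}.
\]
\end{lem}

\begin{proof}
The second inequality follows from $\kappa\lesssim r^{-d}$. For the first, fix $\chi\in C_c^\infty(B_1)$ with integral $1$. Its transform $\sigma(\xi)=\int\chi(x)e^{i\xi\cdot x}\dd x$ satisfies $\sigma(0)=1$ and $|\sigma(\xi)|\le C/(1+|\xi|)$. Let $K=\lceil2(d+3)/\eta\rceil$, let $P_k$ be the polynomial that isolates $k$, and set
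\[
G_k(\xi)=P_k(\xi)\,\sigma\Bigl(\frac{r\xi}{KN_k}\Bigr)^{KN_k}.
\]
Then $G_k(\xi)=\int g_k(x)e^{i\xi\cdot x}\dd x$ with $g_k\in C_c^\infty(B_r)$. Indeed, $g_k$ is a differential operator applied to a convolution of $KN_k$ functions supported in $B_{r/(KN_k)}$. Moreover
\[
|G_k(\xi)|\le\biggl[(1+|\xi|)\Bigl(\frac{CKN_k}{1+r|\xi|}\Bigr)^K\biggr]^{N_k}.
\]
We draw two consequences. If $|\xi|>R_k$, then $N_k/(r|\xi|)\le|\xi|^{-\eta/2}$, so the bracket is at most $2(CK)^K|\xi|^{-d-2}$. Since $R_k\ge1/r$ and $r\ll_\eta1$, this gives
\begin{equation}\label{eq:tail}
|G_k(\xi)|\le|\xi|^{-d-1},\qquad|\xi|>R_k.
\end{equation}
For arbitrary $\xi$, we use $1+|\xi|\le(1+r|\xi|)/r$ and $K\ge d+2$ to get
\begin{equation}\label{eq:global}
|G_k(\xi)|\le A\,w(\xi),\qquad A=r^{-N}(CKN)^{KN},\quad w(\xi)=(1+r|\xi|)^{-d-1}.
\end{equation}

Now let $u\in\cE_d(\lambda)$ and $f=u\mathbf 1_{B_r}\in L^2(\T^d)$. As $u=f$ on the support of $g_k$, the numbers $b_k=\int u(x)e^{-ik\cdot x}g_k(x)\dd x$, for $k\in\cS_d(\lambda)$, can be computed in two ways:
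\[
b_k=\sum_{n\in\Z^d}G_k(n)\,\widehat u_{k+n}=\sum_{n\in\Z^d}G_k(n)\,\widehat f_{k+n}.
\]
In the first sum, the term $n=0$ is $\widehat u_k$ and the terms with $0<|n|\le R_k$ vanish. By \eqref{eq:tail} and the triangle inequality in $\ell^2$,
\[
\|b-\widehat u\|_{\ell^2}\le\sum_{|n|>1/r}|n|^{-d-1}\,\|\widehat u\|_{\ell^2}\le\tfrac12\|\widehat u\|_{\ell^2}.
\]
To estimate the second sum, note that $\sum_{n}w(n)\lesssim r^{-d}$ and that $\sum_{k\in\cS_d(\lambda)}w(\ell-k)\lesssim\kappa$ for every $\ell$. Both bounds follow by tiling $\R^d$ with cubes of diameter $1/r$. By \eqref{eq:global} and the Cauchy--Schwarz inequality,
\[
\tfrac14\|\widehat u\|_{\ell^2}^2\le\|b\|_{\ell^2}^2
\lesssim A^2r^{-d}\sum_{k\in\cS_d(\lambda)}\sum_{\ell\in\Z^d}w(\ell-k)|\widehat f_\ell|^2
\lesssim A^2\kappa\fint_{B_r}|u|^2\dd x.\qedhere
\]
\end{proof}

\subsection{The case of dimensions 2 and 3}

Here \eqref{eq:few} suffices, together with two standard facts proved in Appendix~\ref{sec:appendix}. Let $\eta=\epsilon/10$ and $r\ll_\epsilon1$.

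\begin{proof}[Proof of \eqref{eq:d2}]
Let $R=r^{-1-\eta}$. By Lemma~\ref{lem:jarnik}, each $\Lambda_k(R)$ lies on a line through the origin. Such a line meets the circle $|n|^2=a\cdot n$ in at most one nonzero point. So Lemma~\ref{lem:criterion} applies with $N=1$ and $\kappa\le2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:d3}]
Let $R=r^{-1-2\eta}$. By Lemma~\ref{lem:jarnik}, each $\Lambda_k(R)$ lies in a plane through the origin. By Lemma~\ref{lem:circle}, it has at most
\[
N=\Bigl\lceil\exp\Bigl(\frac{C\ln(1/r)}{\ln\ln(1/r)}\Bigr)\Bigr\rceil
\]
elements. For small $r$ we have $(N/r)^{1+\eta}\le R$, and Lemma~\ref{lem:criterion} gives
\[
m_3(\lambda,r)\ge\exp\{-C'_\eta N\ln(N/r)\}\ge\exp\{-N^2\}.\qedhere
\]
\end{proof}

\subsection{The case of higher dimensions}

There may now be too many neighbors to remove one at a time, so we remove whole slices. We use Minkowski's theorem \cite[Ch.~III]{Cassels}: in a Euclidean space of dimension $i$, a symmetric convex set of volume $>2^i$ contains a nonzero point of every lattice of covolume $\le1$.

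\begin{lem}\label{lem:slicing}
Let $M\ge\sqrt d$ and $k\in\cS_d(\lambda)$. There are $D\in[1,M^d]$ and $N_k\lesssim D$ such that $k$ is $(N_k,D\sqrt M)$-isolated. If $2\lambda>M^d$, then $D\le M^{d-1}$.
\end{lem}

\begin{proof}
We construct subspaces $\R^d=V_d\supset V_{d-1}\supset\cdots$, where $V_i$ has dimension $i$ and is spanned by integer vectors. Let $a_i$ be the orthogonal projection of $a$ onto $V_i$. If $|a_i|\le M^i$, we stop. This happens at $i=0$ at the latest.

Suppose that $|a_i|>M^i$. The lattice $\Z^d\cap V_i$ has covolume $\ge1$ in $V_i$, because the Gram determinant of a basis is a positive integer. Its dual lattice in $V_i$ therefore has covolume $\le1$. The symmetric convex set
\[
\bigl\{sa_i+p:\ |s|\le1/M,\ p\in V_i,\ |p|\le\sqrt d/M\bigr\}
\]
contains a box with one side of length $2|a_i|/M$ and $i-1$ sides of length $2/M$, so its volume exceeds $2^i$. By Minkowski's theorem it contains a vector
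\[
q_i=s_ia_i+p_i\ne0\qquad\text{such that}\qquad q_i\cdot n\in\Z\ \text{ for all }n\in\Z^d\cap V_i.
\]
We put $V_{i-1}=V_i\cap q_i^\perp$. The kernel of the nonzero homomorphism $n\mapsto q_i\cdot n$ from $\Z^d\cap V_i$ to $\Z$ has rank $i-1$, so $V_{i-1}$ is again spanned by integer vectors.

Let $j$ be the index at which we stop, and let $D=\max\{1,|a_j|\}\le M^j$. If $|a|=2\lambda>M^d$, then $j\le d-1$. For $j<i\le d$, the vector $q_i$ is orthogonal to $a_j\in V_j$, which means that $s_i|a_j|^2+p_i\cdot a_j=0$. Hence $|s_i||a_j|\le|p_i|$, and so
\begin{equation}\label{eq:key}
|p_i|\le\frac{\sqrt d}M,\qquad|s_i|\le\frac{\sqrt d}{MD}.
\end{equation}

Let $\mathcal F$ consist of the coordinate functions $\xi_1,\dots,\xi_d$ and the polynomials
\[
Q_i(\xi)=s_i|\xi|^2+p_i\cdot\xi,\qquad j<i\le d.
\]
We claim that at each $n\in\Lambda_k(D\sqrt M)$, some member of $\mathcal F$ equals a nonzero integer of absolute value at most $2\sqrt dD$.
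\begin{itemize}
\item If $n\in V_j$, then $|n|^2=a_j\cdot n\le D|n|$. So $|n|\le D$, and any nonzero coordinate of $n$ will do.
\item Otherwise $n\in V_i\setminus V_{i-1}$ for some $i>j$. Then $|n|^2=a_i\cdot n$, so $Q_i(n)=q_i\cdot n$ is a nonzero integer. By \eqref{eq:key}, $|Q_i(n)|\le\sqrt dD+\sqrt dD/\sqrt M\le2\sqrt dD$.
\end{itemize}
Consequently the polynomial
\[
P(\xi)=\prod_{Q\in\mathcal F}\ \prod_{\substack{t\in\Z\\0<|t|\le2\sqrt dD}}\Bigl(1-\frac{Q(\xi)}t\Bigr)
\]
vanishes on $\Lambda_k(D\sqrt M)$, and $P(0)=1$. It has $\lesssim D$ factors. Since $M\ge\sqrt d$, each of them is bounded in absolute value by $1+|\xi|+|\xi|^2\le(1+|\xi|)^2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:d4} and \eqref{eq:uniform}]
Let $\theta=\epsilon/(4d)$, $\eta=\theta/(4d)$ and $r\ll_\epsilon1$. Apply Lemma~\ref{lem:slicing} to each $k$ with $M=r^{-2-2\theta}$. Then $D\le M^d=r^{-2d-\epsilon/2}\le r^{-3d}$ and $(3d+1)\eta<\theta$, so
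\[
(N_k/r)^{1+\eta}\le CD\,r^{-1-(3d+1)\eta}\le D\,r^{-1-\theta}=D\sqrt M.
\]
Thus Lemma~\ref{lem:criterion} applies with $N\lesssim r^{-2d-\epsilon/2}$, which proves \eqref{eq:uniform}. If $\lambda\ge r^{-2d-\epsilon}$, then $2\lambda>M^d$. In that case it applies with $N\lesssim M^{d-1}\le r^{-(2d-2)-\epsilon/2}$, which proves \eqref{eq:d4}.
\end{proof}

\begin{rem}\label{rem:ellipsoids}
Theorem~\ref{thm:lower} remains true, with constants depending on $\nu$, for trigonometric polynomials whose frequencies lie on any ellipsoid with semi-axes in $[\lambda/\nu,\lambda]$, the longest being $\lambda$. The equation of the neighbors of $k$ becomes $F(n)=a\cdot n$, where $|a|\ge2\lambda$ and $F$ is a quadratic form with $|\xi|^2\le F(\xi)\le\nu^2|\xi|^2$. We never used that $a$ has integer entries. In Lemma~\ref{lem:slicing}, take $M\ge\nu^2\sqrt d$ and $Q_i(\xi)=s_iF(\xi)+p_i\cdot\xi$, and replace $2\sqrt dD$ by $2\nu^2\sqrt dD$. In Lemma~\ref{lem:jarnik}, replace $dR^{d+1}$ by $d\nu^2R^{d+1}$. Lemmas~\ref{lem:criterion} and~\ref{lem:circle} need no change.
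\end{rem}

\appendix

\section{Integer points on small caps and on circles}\label{sec:appendix}

The first lemma is Jarn\'ik's observation \cite{Jarnik}, extended to all dimensions in \cite{Connes}.

\begin{lem}\label{lem:jarnik}
If $2\lambda>dR^{d+1}$, then $\Lambda_k(R)$ lies in a hyperplane through the origin.
\end{lem}

\begin{proof}
Suppose that $n_1,\dots,n_d\in\Lambda_k(R)$ are linearly independent. Their determinant is a nonzero integer. By Cramer's rule and Hadamard's inequality, the vectors $n_i^*$ of the dual basis have norm at most $R^{d-1}$. Since $a=\sum_i(a\cdot n_i)n_i^*=\sum_i|n_i|^2n_i^*$, we get $2\lambda=|a|\le dR^{d+1}$.
\end{proof}

The second lemma follows from the usual reduction of a conic to a norm form, as in Bombieri and Pila \cite{BombieriPila}. We use two classical facts about the divisor function $\tau$.
\begin{itemize}
\item For integers $\Delta,m\ge1$, the equation $X^2+\Delta Y^2=m$ has at most $6\tau(m)$ integer solutions. Indeed, the ring of integers of $\mathbb Q(\sqrt{-\Delta})$ has at most $6$ units and at most $\tau(m)$ ideals of norm $m$.
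\item If $1\le m\le x$ and $x\ge3$, then $\tau(m)\le\exp\{C\ln x/\ln\ln x\}$, see \cite[Thm.~317]{HardyWright}.
\end{itemize}

\begin{lem}\label{lem:circle}
Let $d=3$ and $R\ge3$. If $\Lambda_k(R)$ lies in a plane through the origin, then $\#\Lambda_k(R)\le\exp\{C\ln R/\ln\ln R\}$.
\end{lem}

\begin{proof}
We may assume that $\#\Lambda_k(R)\ge4$. Project the plane bijectively onto a coordinate plane. Then $\Lambda_k(R)\cup\{0\}$ becomes a set of integer points of norm $\le R$ on an ellipse. Five points of an ellipse lie on no other conic. By Cramer's rule, the ellipse therefore has an equation
\[
\alpha x^2+\beta xy+\gamma y^2+\delta x+\zeta y=0
\]
with integer coefficients bounded by $R^C$, and $\Delta=4\alpha\gamma-\beta^2>0$. Multiplying by $4\alpha\Delta$ and completing the squares gives
\[
(\Delta y+2\alpha\zeta-\beta\delta)^2+\Delta(2\alpha x+\beta y+\delta)^2=(2\alpha\zeta-\beta\delta)^2+\Delta\delta^2=:m.
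\]
Since $\alpha\Delta\ne0$, distinct points $(x,y)$ give distinct solutions of $X^2+\Delta Y^2=m$. In particular $m\ne0$, so $1\le m\le R^{C'}$, and the two facts above finish the proof.
\end{proof}

\end{document}
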